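\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}

\def\B{{\bf B}}
\def\ECG{{\bf ECG}}
\def\EF{{\bf EF}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\pp{{\mathfrak p}}
\def\qq{{\mathfrak q}}
\def\bb{{\mathfrak b}}
\def\cc{{\mathfrak c}}
\def\Proof{\noindent{\em Proof}.\ }
\def\Remark{\noindent{\em Remark}.\ }
\def\done{\hfill$\square$\medskip}

\begin{document}

\title{Constructive Geometry and the Decision Problem\\ for Euclid's Propositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A proposition of Euclid says that, given points in certain relations, there are further points in certain other relations. In Beeson's constructive geometry, such a proposition is provable exactly when it is solved by a uniform ruler-and-compass construction, that is, one without case distinctions. We settle the decision problem for these propositions.

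In general their provability is undecidable, even among propositions that have a continuous classical construction. It stays undecidable if we add apartness, the law $x\ge0\lor x\le0$, and roots of monic polynomials of odd degree. Only a test for equality then separates the theory from Tarski's decidable geometry. The proof also shows that Hilbert's tenth problem is undecidable over the ring of all algebraic functions integral over $\Q[s,x,y]$.

For problems with finitely many solutions for each choice of the data, provability is decidable. This follows from an analogue of Wantzel's criterion, which determines exactly the functions that uniform constructions can compute. Continuity and pointwise constructibility are not enough: the incenter of a possibly degenerate triangle has both properties, and has no uniform construction.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The aims of this paper}

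Beeson \cite{parallel,tarski} developed ruler-and-compass geometry with intuitionistic logic. In his theory \ECG, a proof that a point exists yields a single construction of that point, valid in all cases. Much of his work consists in finding such {\em uniform} constructions, for perpendiculars, reflections, rotations, sums and products. Each needs an idea of its own. When no uniform construction exists, the reason he gives is a failure of continuity.

This leaves two general questions. Which functions have uniform constructions? And can one decide, given a proposition of the kind found in Euclid, whether it has a constructive proof? We answer both.

\subsection{What is a proposition of Euclid?}

We use variables for points, and the relations of equality, strict betweenness $\B(a,b,c)$, and congruence $ab=cd$. Following \cite[\S2.2]{parallel}, a sentence is {\em in Euclid's form} if it reads
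\[
\forall x\,\bigl(\varphi(x)\rightarrow\exists y\,\psi(x,y)\bigr),
\]
where $x$ and $y$ are lists of variables, and $\varphi$ and $\psi$ are conjunctions of atomic and negated atomic formulas.

Our positive results allow more. A formula is {\em negative} if it is built from atomic formulas by $\land$, $\rightarrow$ and $\neg$. A {\em problem} is a sentence of the displayed shape with $\varphi$ and $\psi$ negative, in the language either of geometry or of ordered rings. Its {\em domain} is the set $X\subseteq\R^n$ defined in coordinates by $\varphi$. A {\em solution} is a map $f$ on $X$ such that $\psi(x,f(x))$ always holds. The problem is {\em determinate} if for each $x\in X$ only finitely many real $y$ satisfy $\psi(x,y)$.

\subsection{Is continuity enough?}\label{section:incenter}

Consider the triangle with vertices $(\pm x,0)$ and $(0,y)$, where $x,y\ge0$. Its incenter lies at height
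\[
f(x,y)=\frac{xy}{x+\sqrt{x^2+y^2}},\qquad f(0,0)=0.
\]
This function is continuous, and each of its values is constructible from $x$ and $y$. We shall see that it has no uniform construction. The reason is that it satisfies the irreducible equation
\begin{equation}\label{eq:incenter}
f^2+\frac{2x^2}{y}f-x^2=0.
\end{equation}
The other root is the height of an excenter, and that root is unbounded on arbitrarily small triangles. So uniform constructibility depends on the conjugates of a solution, and not only on its values.

\subsection{The main results}

Let $\ECG^+$ be \ECG\ with the following principles added for points on a coordinate axis:
\begin{itemize}
\item apartness: $a<b\rightarrow a<x\lor x<b$;
\item two-sides: $x\ne0\rightarrow x>0\lor x<0$;
\item dichotomy: $x\ge0\lor x\le0$;
\item every monic polynomial of odd degree has a root.
\end{itemize}
The first three are the principles shown in \cite[\S10.2]{parallel} to be unprovable in \ECG. With classical logic, $\ECG^+$ is Tarski's complete and decidable geometry. Indeed the one further axiom $x=0\lor x\ne0$ already gives the theory of real closed fields with a sign test, to which Tarski's method applies.

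\begin{Theorem}[Undecidability]\label{theorem:main}
From a polynomial $P$ with integer coefficients one can compute a sentence $E_P$ in Euclid's form with the following properties.

(i) $E_P$ is provable in \ECG\ with classical logic, and has a continuous solution given by ruler and compass with one case distinction.

(ii) If $P$ has a zero in natural numbers, then \ECG\ proves $E_P$.

(iii) If $\ECG^+$ proves $E_P$, then $P$ has a zero in natural numbers.

\noindent Hence provability of sentences in Euclid's form is undecidable in every theory between \ECG\ and $\ECG^+$.
\end{Theorem}

\begin{Theorem}[Decidability]\label{theorem:decidable}
There is an algorithm that decides whether a given determinate problem is provable in \ECG, or equivalently, has a uniform solution.
\end{Theorem}

Theorem~\ref{theorem:decidable} rests on Theorem~\ref{theorem:criterion}, which characterizes the uniform functions on any semialgebraic domain. The characterization is simplest when the data can move freely. Call $f$ {\em strongly continuous} on $X$ if each point of $X$ has a neighborhood in $X$ on which $f$ is uniformly continuous. If $X$ is open or closed, this is just continuity.

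\begin{Theorem}\label{theorem:free}
Let $X\subseteq\R^n$ be semialgebraic and contained in the closure of its interior. A semialgebraic function $f$ on $X$ is uniform if and only if

(i) $f$ is strongly continuous;

(ii) $f(a)$ is constructible from $a$, for each $a\in X$; and

(iii) near each $a\in X$, $f$ is a root of a monic polynomial whose coefficients are real-analytic functions on a neighborhood of $a$ in $\R^n$.
\end{Theorem}

Throughout, semialgebraic sets and functions are defined over $\Q$, and our metatheory is classical.

\subsection{Past work on the decision problem}

Ziegler \cite{ziegler} proved that the full classical theory of Euclidean fields is undecidable. Mazur, Rubin and Shlapentokh \cite{mrs} proved the same for the field of constructible numbers. Gabbay \cite{gabbay} proved undecidability for an intuitionistic theory of real closed fields. These results concern arbitrary first-order sentences. At the other extreme, the universal theorems of ruler-and-compass geometry are decidable by Tarski's method; see \cite{makowsky}.

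Euclid's propositions lie in between. Avigad, Dean and Mumma \cite{adm} record their decidability, with classical logic, as an open question. We settle the constructive version. The classical question is not settled here, since our undecidable propositions are all classically provable.

The result closest to Theorem~\ref{theorem:free} is due to Gonz\'alez-Vega, Lombardi and Mah\'e \cite[Theorem 6.4]{glm}; see also \cite{lm}. They express every continuous function on $\R^n$ that is integral over the polynomials by means of ``virtual roots'' of arbitrary degree. Our gluing lemma adapts their way of combining pieces by suprema and infima. We must also deal with the restriction to square roots, with division, and with singular domains.

Rumely \cite{rumely} proved that Hilbert's tenth problem is decidable over the ring of all algebraic integers. Corollary~\ref{corollary:h10} shows that the corresponding statement for integral algebraic functions of three variables is false.

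\section{Proofs and uniform constructions}

\subsection{Euclidean fields}

The theory \EF\ has intuitionistic logic, the axioms of commutative rings, and a predicate $x>0$. We write $x\ge0$ for $\neg(-x>0)$. The remaining axioms are
\begin{gather*}
0\ne1,\qquad \neg\neg\,x=y\rightarrow x=y,\qquad \neg\neg\,x>0\rightarrow x>0,\\
x>0\land y>0\rightarrow x+y>0\land xy>0,\\
\neg(x>0\land -x>0),\qquad x\ge0\land -x\ge0\rightarrow x=0,\\
x\ne0\rightarrow\exists y\,(xy=1),\qquad x\ge0\rightarrow\exists y\,(y\ge0\land y^2=x).
\end{gather*}
This is the theory of Euclidean fields of \cite[\S9.1]{parallel}.\footnote{The square root axiom is printed there without the condition $y\ge0$. The nonnegative root is intended: $|x|$ is defined there as $\sqrt{x^2}$, and segment extension produces $|x|$ geometrically.}
Beeson shows that coordinates and arithmetic can be defined in \ECG, and that its models are the planes over models of \EF\ \cite[\S\S8--9]{parallel}, \cite{tarski}. To be independent of any choice of geometric axioms, we use this as our definition. A geometric sentence is a theorem of \ECG\ when its translation into coordinates is a theorem of \EF. In the same way $\ECG^+$ corresponds to a theory $\EF^+$. The translation takes problems to problems.

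\begin{Definition}
For semialgebraic $X\subseteq\R^n$, let $U(X)$ be the least ring of real functions on $X$ that contains $\Q[x_1,\dots,x_n]$, the reciprocal of each of its nowhere zero members, and the nonnegative square root of each of its nonnegative members. A function or map is {\bf uniform} if its components belong to $U(X)$.
\end{Definition}

These are the functions computed by ruler and compass without branching.

\subsection{Kripke models of height two}

We use Kripke models like those of \cite[\S10]{parallel}. The maps between nodes need not be injective; equivalently, equality is interpreted at each node by a congruence.

\begin{Lemma}\label{lemma:fan}
Let $D$ be a $\Q$-subalgebra of a nonempty product $\prod R_i$ of real closed fields. Suppose that $D$ contains the reciprocal of each member with no zero coordinate, and the nonnegative square root of each member with no negative coordinate. Form the Kripke structure with root $D$ and leaves $R_i$, where an atomic formula holds at the root when it holds at every leaf. Then a negative formula holds at the root if and only if it holds at every leaf, and the structure is a model of \EF.
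\end{Lemma}

\Proof The first assertion is proved by induction on the formula. For instance, suppose $\alpha\rightarrow\beta$ holds at every leaf. If $\alpha$ holds at the root, then $\beta$ holds at every leaf, hence at the root. So $\alpha\rightarrow\beta$ holds at the root.

The first assertion verifies all the axioms except the last two. For those, it shows that what is required at the root is exactly the two closure conditions on $D$. \done

\subsection{Provable means uniformly solvable}

\begin{Lemma}\label{lemma:provable}
A problem is provable in \EF\ if and only if it has a uniform solution.
\end{Lemma}

\Remark This is in substance due to Beeson \cite{tarski}, who uses cut-elimination for one direction. We include a short proof.
\medskip

\Proof First, a negative formula that is always true in $\R$ is provable in \EF. For it holds in every ordered field, by Tarski's theorem, so it is classically provable. The double-negation interpretation and the stability axioms turn this into an intuitionistic proof. In particular the lemma holds when the domain $X$ is empty.

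Suppose the problem is provable. Apply Lemma~\ref{lemma:fan} to $U(X)\subseteq\R^X$. The coordinate functions satisfy $\varphi$ at the root, so some list from $U(X)$ satisfies $\psi$ at the root. That list is a uniform solution.

Conversely, a uniform solution is built by a finite sequence of ring operations, reciprocals and square roots. Introduce a variable for each step, with its negative defining formula. The formula $\varphi$ and the earlier definitions imply that the next reciprocal is applied to a nonzero element, or the next square root to a nonnegative one. This implication is negative and true in $\R$, hence provable. So \EF\ proves that all the steps can be carried out. For the same reason it proves that the result satisfies $\psi$. \done

\section{Square roots without division}

Wantzel's theory describes what can be reached from a field by square roots. We need the corresponding theory for a ring.

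Let $A$ be a domain containing $\Q$. Inside an algebraic closure of its fraction field, let $A^\surd$ be the least ring that contains $A$ and contains $t$ whenever it contains $t^2$. It is integral over $A$. By the quadratic formula, it contains the roots of all its monic quadratic polynomials. If $K$ is a field, then $K^\surd$ is its quadratic closure. We say that $w$ is {\em constructible from} $z$ if $w\in\Q(z)^\surd$.

\begin{Definition}
Let $A$ be a domain finitely generated over $\Q$. An element $u$ integral over $A$ is {\bf totally constructible} if $\theta(u)$ is constructible from $\theta(A)$ for every homomorphism $\theta:A[u]\to\C$.
\end{Definition}

Thus every branch of the algebraic function $u$ is to be constructible at every complex point. Since finitely generated fields of characteristic zero embed in $\C$, the same then holds for homomorphisms to any field.

\begin{Lemma}\label{lemma:wantzel}
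$u$ is totally constructible if and only if $u\in A^\surd$.
\end{Lemma}

\Remark Localizing at a minimal prime of the conductor is a device familiar from the theory of seminormal rings \cite{traverso}.
\medskip

\Proof If $u\in A^\surd$, then $\theta$ extends to the integral extension $A^\surd$, and the image of this ring consists of elements constructible from $\theta(A)$.

Conversely, let $u$ be totally constructible, and suppose $u\notin A^\surd$. Then the conductor $\{c\in A^\surd: cA^\surd[u]\subseteq A^\surd\}$ is a proper ideal. Let $L$ be the localization of $A^\surd$ at a prime minimal over it. The ring $L$ is again closed under square roots, since $t^2=a/b$ gives $(bt)^2=ab$. Since $A^\surd[u]$ is a finite module, the conductor $\cc$ of $L\subseteq L[u]$ is the localization of the old conductor. So $\cc$ is a proper ideal, and $u\notin L$.

The primes of $L[u]$ containing $\cc$ all lie over the maximal ideal of $L$. So there are finitely many of them, say $\qq_1,\dots,\qq_m$. The residue field of $L$ is quadratically closed, so by hypothesis it contains the residue of $u$ modulo each $\qq_j$. Thus, modulo any one $\qq_j$, each element of $L[u]$ is congruent to an element of $L$.

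Put $u_1=u-b_1$, where $b_1\in L$ is congruent to $u$ modulo $\qq_1$. Then put
\[
u_{j+1}=u_j(u_j-b_{j+1}),
\]
where $b_{j+1}\in L$ is congruent to $u_j$ modulo $\qq_{j+1}$. By induction $u_j$ lies in $\qq_1\cap\dots\cap\qq_j$. So $u_m$ lies in the radical of $\cc$, and $u_m^{2^k}\in L$ for some $k$. Taking square roots gives $u_m\in L$. Solving quadratics gives $u_{m-1},\dots,u_1\in L$. Hence $u\in L$, a contradiction. \done

\begin{Lemma}\label{lemma:three}
Let $A$ be a domain containing $\Q$, with fraction field $K$ and algebraic closure $\overline K$.

(i) If $A$ is integrally closed, then every element of $K^\surd$ integral over $A$ lies in $A^\surd$.

(ii) If $A$ lies in a real closed field $R$, then $A^\surd\cap R$ is the closure of $A$ under the ring operations and $t\mapsto\sqrt{|t|}$.

(iii) Let $K\subseteq F\subseteq\overline K$ be fields, $f\in F$, and $W\supseteq A$ a valuation ring of $\overline K$. If some unit $v$ of $W$ satisfies $v,vf\in A^\surd$, then there is such a unit in $F$.
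\end{Lemma}

\Proof Ad (i): Use induction along a tower of quadratic extensions of $K$. The trace and norm of an integral element are integral elements of the preceding field.

Ad (ii): Let $D$ be the stated closure. Clearly $D\subseteq A^\surd$. For $a,b\in D$ and $\rho=\sqrt{a^2+b^2}$, both square roots of $a+bi$ have the form
\[
\pm\sqrt{(\rho+a)/2}\pm i\sqrt{(\rho-a)/2}.
\]
Hence $A^\surd\subseteq D[i]$, and $A^\surd\cap R=D$.

Ad (iii): Let $v_1,\dots,v_d$ be the conjugates of $v$ over $F$. The ring $A^\surd$ is invariant under automorphisms over $K$, so all $v_j$ and $v_jf$ lie in $A^\surd\subseteq W$. Say exactly $k\ge1$ of the $v_j$ are units of $W$. Let $v'\in F$ be their $k$-th elementary symmetric function, taken over all $d$ conjugates. Exactly one of its terms is a unit, so $v'$ is a unit. Each term, and each term multiplied by $f$, lies in $A^\surd$. \done

\section{Which functions are uniform?}

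\subsection{Gluing constructions together}

Let $U_0$ consist of the functions on $\R^n$ obtained from $\Q[x_1,\dots,x_n]$ by ring operations and $g\mapsto\sqrt{|g|}$. These functions are continuous, and $U_0$ is closed under absolute value and minimum. The identity $\sqrt{g/h}=\sqrt{|gh|}/|h|$ shows that
\[
U(X)=\{\,g/h:\ g,h\in U_0,\ h\mbox{ has no zero on }X\,\}.
\]
In particular, uniform functions are strongly continuous.

We use three facts of real algebraic geometry.

First, a closed semialgebraic set $Z$ is a finite union of sets $\{p_1\ge0,\dots,p_k\ge0\}$, where the $p_i$ are polynomials over $\Q$ \cite{delzell}. Multiplying the corresponding sums $\sum(|p_i|-p_i)$, we get a nonnegative function $d_Z\in U_0$ whose zero set is $Z$.

Second, let $d$ and $g$ be continuous semialgebraic functions on a locally closed set, and suppose $g$ vanishes wherever $d$ does. Then some power of $g$ is $d$ times a continuous semialgebraic function \cite[Theorem 2.6.6]{bcr}.

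Third, a continuous semialgebraic function on a closed set is bounded by a polynomial \cite[Proposition 2.6.2]{bcr}.

\begin{Lemma}[Gluing]\label{lemma:gluing}
Let $f$ be semialgebraic and strongly continuous on $X$, and let $g_1,\dots,g_m\in U(X)$. If the points where $f$ equals some $g_j$ are dense in $X$, then $f\in U(X)$.
\end{Lemma}

\Proof Write each $g_j$ as a quotient of members of $U_0$. Let $O$ be the set of points of $\R^n$ at which the denominators are nonzero, and which have a neighborhood on whose intersection with $X$ the function $f$ is uniformly continuous. Then $O$ is open and semialgebraic, and contains $X$. The functions $f$ and $g_j$ extend continuously to the locally closed set $X'=\overline X\cap O$.

The sets $S_j=\{x\in X':f(x)=g_j(x)\}$ are closed in $X'$, and by density they cover it. Put $d_j=d_{\overline{S_j}}$. By the second fact, there are an integer $k$ and a continuous semialgebraic function $h$ on $X'$ with
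\[
|f-g_j|^{2^k}\le h\,d_j\qquad\mbox{for all }j.
\]
Let $d=d_{\R^n\setminus O}$. The map $x\mapsto(x,1/d(x))$ identifies $X'$ with a closed set. By the third fact $h\le M$, where $M=c(1+|x|^2+d^{-2})^l$ for some $c,l\in\N$. On $X$ we now have
\[
f=\min_j\bigl(g_j+(Md_j)^{1/2^k}\bigr),
\]
since the $j$-th term is at least $f$ everywhere and equals $f$ on $S_j$. The right side is uniform. \done

\subsection{The criterion}

Fix a semialgebraic function $f$ on $X$. For a subset $S\subseteq X$, let $A$ be the ring of functions on $S$ given by polynomials over $\Q$.

\begin{Definition}
A nonempty semialgebraic set $S\subseteq X$ is a {\bf sheet} of $f$ if the following conditions hold.

(a) The ring $A[f]$ of functions on $S$ is a domain. We write $F$ for its fraction field, and $B$ for the integral closure of $A$ in $F$.

(b) The {\bf generic} points of $S$, those at which evaluation is injective on $A[f]$, are dense in $S$.

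(c) Some $\delta\in A$ with no zero on $S$ satisfies $\delta B\subseteq A[f]$.
\end{Definition}

The set $S$ and the graph of $f$ over it have the same dimension. So under (a), $F$ is finite over the fraction field of $A$, and $B$ is a finite $A$-module. In particular some nonzero $\delta\in A$ satisfies $\delta B\subseteq A[f]$. By (c), the elements of $B$ are functions on $S$. They are continuous if $f$ is.

The set $X$ is a finite union of sheets. To see this, let $d=\dim X$, and take a $d$-dimensional irreducible component of the Zariski closure over $\Q$ of the graph of $f$. From the part of the graph in that component, discard the zeros of $\delta$ and the points where the local dimension is less than $d$. What remains projects onto a sheet. Here (b) holds because the non-generic points lie in countably many sets of smaller dimension. Doing this for each such component leaves a set of dimension less than $d$, and we continue by induction.

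For a sheet $S$, let $C$ be the ring of totally constructible elements of $B$. By Lemma~\ref{lemma:wantzel}, $C=F\cap A^\surd$. Put
\[
J=\{v\in C: vf\in C\}.
\]
Choose generators $v_1,\dots,v_m$ of the $A$-module $J$, and let $\Delta_S=\sum v_i^2$.

\begin{Theorem}[Criterion for uniform constructibility]\label{theorem:criterion}
Fix finitely many sheets of $f$ whose union is dense in $X$. Then $f$ is uniform if and only if

(i) $f$ is strongly continuous, and

(ii) for none of these sheets $S$ is there a sequence $a_k\in S$, converging to a point of $X$, with $\Delta_S(a_k)\to0$.
\end{Theorem}

\Remark In words, $f$ must be, on each sheet, a quotient of totally constructible functions whose denominator stays away from zero near each point of $X$.
\medskip

\Proof Suppose $f=g/h$ with $g,h\in U_0$ and $h$ nowhere zero on $X$. Then (i) holds. Suppose that a sequence $a_k$ violates (ii). Since $\Delta_S$ is continuous on $S$, we may take the $a_k$ generic. They define a point $a$ over a nonprincipal ultrapower $R$ of $\R$. Evaluation at $a$ embeds $F$ in $R$, and we identify $F$ with its image. The elements of $A$ are then finite, and the $v_i$ are infinitesimal. So all elements of $J$ are infinitesimal.

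On the other hand $h(a)$ and $h(a)f=g(a)$ lie in $A^\surd$. Also $h(a)$ is not infinitesimal, because the limit of the $a_k$ is in $X$. Apply Lemma~\ref{lemma:three}(iii) to the valuation ring of finite elements of $R[i]$, restricted to the algebraic closure of $F$. We get an element of $J$ that is not infinitesimal, a contradiction.

Conversely, assume (i) and (ii). Let $S$ be one of the sheets, and let $w\in C$. We claim that $w$ agrees piecewise on $S$ with finitely many members of $U_0$. Let $a$ be a point of $S$ over any real closed field $R$. Evaluation at $a$ is a homomorphism $C\to R$. It extends to a homomorphism $A^\surd\to R[i]$, whose image lies in $\Q[a]^\surd$. By Lemma~\ref{lemma:three}(ii), $w(a)=g(a)$ for some $g\in U_0$. The claim now follows from the compactness theorem.

Both $\Delta_S$ and $\Delta_Sf$ belong to $C$. So $S$ is a finite union of semialgebraic sets $S'$, on each of which $\Delta_S=h$ and $\Delta_Sf=g$ for some $g,h\in U_0$. By (ii), $h$ has no zero on $\overline{S'}\cap X$. Hence
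\[
\frac{gh}{h^2+d_{\overline{S'}}}
\]
belongs to $U(X)$, and it equals $f$ on $S'$. Lemma~\ref{lemma:gluing} shows that $f$ is uniform. \done

\subsection{Data that move freely}

\noindent{\em Proof of Theorem~\ref{theorem:free}}.
Let $f=g/h$ be uniform. Conditions (i) and (ii) are clear. For (iii), note that $g$ and $h$ are integral over the polynomials. Let $Q(x,h)=0$ with $Q(x,t)$ monic in $t$. By Hensel's lemma for convergent power series at $a$, we have $Q=Q_1Q_2$ with monic factors, where $Q_1(a,t)$ is a power of $t-h(a)$ and $Q_2(a,h(a))\ne0$. Then $Q_1(x,h)=0$ near $a$, and the constant term of $Q_1$ is a unit. So $1/h$, and hence $f$, is integral over the analytic germs at $a$.

Conversely, assume (i)--(iii). Cover $X$ by finitely many sheets. Those of dimension $n$ have dense union, so it suffices to check Theorem~\ref{theorem:criterion}(ii) for them. For such a sheet $S$, the ring $A$ is the polynomial ring. Condition (ii) at a generic point shows that $F$ lies in the quadratic closure of the fraction field of $A$. By Lemma~\ref{lemma:three}(i), $C=B$. Thus $J$ is the ideal of denominators of $f$ in $B$.

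Suppose that generic points $a_k\in S$ converge to $a\in X$, with $\Delta_S(a_k)\to0$. Let $Y$ be the normal complex variety, possibly disconnected, with coordinate ring $B\otimes\C$. Evaluation at $a_k$ is a real point $b_k$ of $Y$. Since $B$ is integral over $A$, the $b_k$ are bounded. So we may assume that they converge to a real point $b$, at which all the $v_i$ vanish.

Let $Q(x,f)=0$ be the equation given by (iii) at $a$. A generic point $a_k$ is interior to $S$, and $Y\to\C^n$ is a local isomorphism at $b_k$. So for large $k$, the meromorphic function $Q(x,f)$ vanishes on a neighborhood of $b_k$ in $Y$. A normal variety is normal as an analytic space, so a connected neighborhood of $b$ is irreducible. Hence $Q(x,f)$ vanishes near $b$. By normality $f$ is holomorphic at $b$, and being rational, it is regular at $b$. So some element of $J$ is nonzero at $b$, a contradiction. \done

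\begin{Corollary}
The incenter of a possibly degenerate triangle has no uniform construction, so its existence is not provable in \ECG.
\end{Corollary}

\Proof Suppose that the function $f$ of \S\ref{section:incenter} satisfies a monic equation of degree $k$ with analytic coefficients near the origin. Substitute $(tx,ty)$ for $(x,y)$, and take the coefficient of $t^k$. Since $f$ is homogeneous of degree one, this shows that $f$ is integral over $\R[x,y]$. So its minimal polynomial has polynomial coefficients. But that polynomial is (\ref{eq:incenter}), because $x^2+y^2$ is not a square. \done

\section{Determinate problems are decidable}

We use the standard algorithms for finitely generated algebras, modules and fields over $\Q$. They compute minimal primes, integral closures, kernels, intersections, and factorizations, hence also Galois groups \cite{seidenberg}.

\begin{Lemma}\label{lemma:compute}
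Given a sheet $S$, one can compute generators of $C$, and hence $\Delta_S$.
\end{Lemma}

\Proof Write $\kappa(\pp)$ for the residue field of a prime $\pp$. For a prime $\pp$ of $A$, let $C(\pp)$ be the set of $u\in B$ whose residue in $\kappa(\qq)$ belongs to $\kappa(\pp)^\surd$ for every prime $\qq$ of $B$ over $\pp$. The subfields $\kappa(\qq)\cap\kappa(\pp)^\surd$ can be found by Galois theory. So $C(\pp)$ is the kernel of an explicit $A$-linear map from $B$ to a finite-dimensional vector space over $\kappa(\pp)$, and we can compute it.

Next find $e\in A\setminus\pp$ such that $(A/\pp)[1/e]$ is integrally closed, and such that $e$ belongs to every minimal prime of $\pp B$ that does not lie over $\pp$. Call the minimal primes of $\pp+(e)$ the successors of $\pp$. Starting from the zero ideal and taking successors repeatedly, we obtain a finite set $\Pi$ of primes. We claim that
\[
C=\bigcap_{\pp\in\Pi}C(\pp).
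\]
One inclusion is clear. For the other, let $u$ belong to the intersection. Let $\theta:A[u]\to\C$ be a homomorphism, and extend it to $B$. Choose $\pp$ maximal among the members of $\Pi$ killed by $\theta$. Then $\theta(e)\ne0$ for the corresponding $e$. The kernel of $\theta$ contains a minimal prime $\qq$ of $\pp B$, and $\qq$ must lie over $\pp$. By Lemma~\ref{lemma:three}(i), the residue of $u$ modulo $\qq$ belongs to $((A/\pp)[1/e])^\surd$. Hence $\theta(u)$ is constructible from $\theta(A)$. This proves the claim.

Finally, $J$ is the kernel of multiplication by $f$ from $C$ to $(C+fC)/C$. \done

\noindent{\em Proof of Theorem~\ref{theorem:decidable}}.
Cylindrical algebraic decomposition partitions $X$ into finitely many connected cells. Over each cell, the set defined by $\psi$ is a finite disjoint union of graphs of continuous semialgebraic maps. A continuous solution must follow one of these graphs over each cell. So we can list finitely many semialgebraic solutions that include all the continuous ones. By Lemma~\ref{lemma:provable}, it remains to test whether each component $f$ of such a solution is uniform.

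The construction of sheets is effective. To compute the Zariski closure of a semialgebraic set, begin with the whole space. Whenever an irreducible component has larger dimension than the part of the set that it contains, search for a polynomial vanishing on that part but not on the component, and cut the component down by it. The process ends by Noetherianity.

Lemma~\ref{lemma:compute} now supplies the functions $\Delta_S$. The two conditions of Theorem~\ref{theorem:criterion} are then first-order sentences about $\R$, and Tarski's algorithm decides them. \done

\section{Euclid's propositions are undecidable}

The usual ways to encode integers in a ring of functions use Pell's equation or an elliptic curve. These equations lose their rigidity when square roots are available, since we can then solve for one unknown after choosing the other freely. We shall instead encode a walk through $\N^r$ in the way the branches of a solution meet.

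\subsection{The equations}

Let $P\in\Z[c_1,\dots,c_r]$ have degree at most $d$, where $d\ge1$. By adding a variable, we may assume that $c_r$ does not occur in $P$. The data of our problem are three numbers $s,x,y$. The unknowns are $p,q,g,h$ and three vectors $u,u',v$ of length $r$.

The {\em step forms} are
\[
gh-y^5,\qquad (u_i-u_i')(u_i-u_i'-y)\quad(1\le i\le r),\qquad \sum_i(u_i-u_i')-y.
\]
The {\em end forms} are
\[
u_i\quad(1\le i\le r),\qquad y^dP(u'/y).
\]
The system $\Sigma_P$ consists of the conditions
\begin{gather}
p+q=xy,\qquad pq=sg,\label{eq:one}\\
q(xu_i-yv_i)\in(s),\qquad p(xu_i'-yv_i)\in(s)\qquad(1\le i\le r),\label{eq:two}\\
(gh-x^5)^2\in(s,y),\label{eq:three}\\
(\Phi\Psi)^2\in(s,x)\quad\mbox{for each step form $\Phi$ and each end form $\Psi$}.\label{eq:four}
\end{gather}
Each ideal membership abbreviates an equation with one or two new unknowns. We consider the problem of solving $\Sigma_P$ on the domain
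\[
X_0=\{(s,x,y):\ 0\le s\le1,\quad 0\le x\le y\le 2x\}.
\]

\begin{Lemma}\label{lemma:classical}
For every $P$, the system $\Sigma_P$ has a continuous solution on $X_0$ that is given by rational functions where $x\ne0$ and is zero where $x=0$.
\end{Lemma}

\Proof Put $q=xy$, and let $p,g,h,u,u',v$ be zero. Then (\ref{eq:one}) and (\ref{eq:two}) hold. For (\ref{eq:three}) use the multiplier $x^{10}/y$. The left sides in (\ref{eq:four}) are constant multiples of powers $y^m$ with $m\ge4$, so use the same multiples of $y^m/x$. On $X_0$ these multipliers tend to zero with $x$. \done

\subsection{From a solution to a walk}

\begin{Lemma}\label{lemma:sound}
Let $B$ be a domain that contains $A=\C[[s,x,y]]$ and is a finite $A$-module. If $\Sigma_P$ has a solution in $B$, then $P$ has a zero in $\N^r$.
\end{Lemma}

\Proof Call a prime of $B$ an {\em edge} if it lies over $(s)$, an {\em even vertex} if it lies over $(s,x)$, and an {\em odd vertex} if it lies over $(s,y)$. There are finitely many edges, and at least one. By going up, every edge is contained in an even vertex and in an odd vertex. By (\ref{eq:one}), every edge contains exactly one of $p$ and $q$. Call it {\em outgoing} if it contains $p$, and {\em incoming} if it contains $q$.

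\smallskip
{\em Step 1: each edge has a label in $\C^r$.} Let $\pp$ be an edge, and work in the fraction field of $B/\pp$. By (\ref{eq:two}), the vector $c=v/x$ equals $u/y$ if $\pp$ is outgoing, and equals $u'/y$ if $\pp$ is incoming. So the minimal polynomial of each $c_i$ has its coefficients in
\[
\C[[x,y]][1/x]\cap\C[[x,y]][1/y]=\C[[x,y]].
\]
Hence $B'=(B/\pp)[c_1,\dots,c_r]$ is finite over $\C[[x,y]]$. A domain finite over a complete local ring is local, so $B'$ is local, with residue field $\C$. The {\em label} of $\pp$ is the residue of $c$.

The label can be read off at any vertex $\qq\supseteq\pp$. The field $\kappa(\qq)$ is finite over $\C((x))$ or $\C((y))$, so its elements are Puiseux series. Choose a prime of $B'$ over $\qq$. The quotient of $B'$ by this prime is a subring of $\kappa(\qq)$ integral over $\C[[x]]$ or $\C[[y]]$, and the residue map on it takes constant terms. So the label is the constant term of the following vector of series, which has no negative exponents:
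\begin{itemize}
\item $v/x$, if $\qq$ is odd;
\item $u/y$, if $\qq$ is even and $\pp$ is outgoing;
\item $u'/y$, if $\qq$ is even and $\pp$ is incoming.
\end{itemize}

{\em Step 2: a vertex $\qq$ with $g\notin\qq$ contains edges of both kinds.} By (\ref{eq:one}), $\qq$ contains $p+q$ and $pq$, hence both $p$ and $q$. These are nonzero, since $pq=sg\ne0$. By the principal ideal theorem, $p$ lies in a prime $\pp\subseteq\qq$ of height one. This prime contains $sg$ but not $g$, so it contains $s$. By going down, $\pp\cap A$ has height one, so it equals $(s)$. Thus $\pp$ is an outgoing edge. The same argument with $q$ gives an incoming edge.

\smallskip
{\em Step 3: what happens at a vertex.} An odd vertex does not contain $g$, by (\ref{eq:three}). So it contains edges of both kinds, and by Step 1 all its edges have the same label. Hence every label belongs both to an outgoing edge and to an incoming edge.

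By (\ref{eq:four}), an even vertex contains all the step forms or all the end forms. In the first case it does not contain $g$, so it contains edges of both kinds. Moreover $(u-u')/y$ is a standard basis vector in its residue field. So its outgoing label is its incoming label plus a standard basis vector. In the second case, any outgoing edge it contains has label $0$, and the label of any incoming edge it contains is a zero of $P$.

\smallskip
{\em Step 4: the walk.} Let $c$ be a label. Take an outgoing edge with this label, and an even vertex containing it. By Step 3, either $c=0$, or $c$ minus a standard basis vector is again a label. There are finitely many labels, so this descent reaches $0$. Hence all labels lie in $\N^r$.

Now let $c$ be a label with the largest coordinate sum. Take an incoming edge with this label, and an even vertex containing it. The first case of Step 3 is impossible at that vertex. So $P(c)=0$. \done

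\subsection{From a walk to a uniform construction}

We now build a solution whose edges form a long chain, using only square roots. The quadratic substitution below is a form of Landen's transformation, and the monomials $e_j$ are modeled on the terms of a theta series. No theory of elliptic functions is needed.

Let $s,\xi,\eta$ be indeterminates, let $N=2^n$, and put
\[
e_j=s^{j(j-1)/2}\xi^j\eta^{N-j}\quad(0\le j\le N),\qquad T=\Q[s,e_0,\dots,e_N].
\]
We grade $T$ by giving $s$ degree $0$ and each $e_j$ degree $1$. Comparing exponents gives
\begin{equation}\label{eq:relation}
e_ie_j=s^{j-i-1}e_{i+1}e_{j-1}\qquad\mbox{for }j\ge i+2.
\end{equation}
In particular such a product is divisible by $s$ in $T$.

Define polynomials $x_n,y_n$ by $x_0=\xi$, $y_0=\eta$, and
\begin{equation}\label{eq:landen}
(x_{n+1},y_{n+1})(\xi,\eta)=(x_n,y_n)\bigl(2\xi\eta,\ \eta^2+s^{2N-1}\xi^2\bigr),\qquad N=2^n.
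\end{equation}

\begin{Lemma}\label{lemma:landen}
There are $a_0,\dots,a_N\in\Z[s]$, with positive constant terms $\alpha_j$, such that
\[
x_n=\sum_{j\ \rm odd}a_je_j,\qquad y_n=\sum_{j\ \rm even}a_je_j.
\]
The ring $T$ is a finite module over $\Q[s,x_n,y_n]$.
\end{Lemma}

\Proof The formulas hold for $n=0$. Write $e'_j$ for the monomials belonging to $2N$. The substitution in (\ref{eq:landen}) sends $e_j$ to
\[
2^j\sum_{i=0}^{N-j}\binom{N-j}{i}s^{2i(N-j-i)}e'_{j+2i}.
\]
Modulo $s$ this is $2^j(e'_j+e'_{2N-j})$ if $j<N$, and $2^Ne'_N$ if $j=N$. The formulas follow by induction.

Consider the ideals $\bb_0=(s,e_0,e_2,\dots)$ and $\bb_1=(s,e_1,e_3,\dots)$ of $T$. By (\ref{eq:relation}), the product of two different $e_j$ with indices of the same parity lies in $(s)$. So modulo $s$ we have $y_ne_j\equiv\alpha_je_j^2$ for even $j$, and $x_ne_j\equiv\alpha_je_j^2$ for odd $j$. Hence
\begin{equation}\label{eq:squares}
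\bb_0^2\subseteq(s,y_n),\qquad \bb_1^2\subseteq(s,x_n).
\end{equation}

We claim that a homomorphism $T\to\C$ that kills $x_n$ and $y_n$ kills every $e_j$. If it kills $s$, this follows from (\ref{eq:squares}). Otherwise it extends to $\Q[s,1/s,\xi,\eta]$, which is integral over $T[1/s]$. For $s\ne0$, each substitution in (\ref{eq:landen}) sends only $(0,0)$ to $(0,0)$. So the extension kills $\xi$ and $\eta$, and the claim follows.

By the Nullstellensatz, all elements of $T$ of large degree lie in $(x_n,y_n)$. By induction on the degree, the finitely many monomials in the $e_j$ of smaller degree generate $T$ over $\Q[s,x_n,y_n]$. \done

\begin{Lemma}\label{lemma:chain}
If $P$ has a zero in $\N^r$, then for some $n$ the system $\Sigma_P$, with $x=x_n$ and $y=y_n$, has a solution in $T$.
\end{Lemma}

\Proof Take $n\ge1$ large, and put $M=N/2$. Since $c_r$ does not occur in $P$, there is a zero of $P$ in $\N^r$ with coordinate sum $M-1$. Choose a walk
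\[
0=c^0,\ c^1,\ \dots,\ c^{M-1},\qquad P(c^{M-1})=0,
\]
each step of which adds a standard basis vector. Read the superscripts modulo $M$. Define
\[
u=\sum_{l=0}^{M}c^l\alpha_{2l}e_{2l},\qquad
u'=\sum_{l=0}^{M}c^{l-1}\alpha_{2l}e_{2l},\qquad
v=\sum_{l=0}^{M-1}c^l\alpha_{2l+1}e_{2l+1},
\]
and, with $j$ running over $0\le j<N$,
\[
q=\sum_{j\ \rm even}\alpha_j\alpha_{j+1}e_je_{j+1},\qquad
p_0=\sum_{j\ \rm odd}\alpha_j\alpha_{j+1}e_je_{j+1}.
\]

Ad (\ref{eq:one}): By (\ref{eq:relation}), $xy=q+p_0+sp_1$ for some $p_1\in T$. Put $p=p_0+sp_1$. The product $p_0q$ has one term in $e_ie_{i+1}e_je_{j+1}$ for each pair $i<j$ of opposite parity. This monomial equals $se_j^4$ if $j=i+1$, and is divisible by $s^2$ otherwise. So $pq=sg$, where
\[
g\equiv\sum_{0<j<N}\gamma_je_j^4\pmod{(s,q)},\qquad \gamma_j=\alpha_{j-1}\alpha_j^2\alpha_{j+1}\ne0.
\]
Note that $(s,q)\subseteq\bb_0\cap\bb_1$. We put
\[
h=\sum_{0<j<N}\alpha_j^5\gamma_j^{-1}e_j.
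\]

Ad (\ref{eq:two}): Modulo $s$, multiplication by $e_je_{j+1}$ kills every $e_i$ except $e_j$ and $e_{j+1}$. For $j=2l$, both $e_je_{j+1}xu$ and $e_je_{j+1}yv$ therefore reduce to $c^l\alpha_j\alpha_{j+1}e_j^2e_{j+1}^2$. So $q(xu-yv)\equiv0$. For $j=2l-1$, both $e_je_{j+1}xu'$ and $e_je_{j+1}yv$ reduce to $c^{l-1}\alpha_j\alpha_{j+1}e_j^2e_{j+1}^2$. So $p(xu'-yv)\equiv0$.

Ad (\ref{eq:three}): Modulo $\bb_0$, only the $e_j$ with odd $j$ survive, and the product of two different ones is zero. So both $gh$ and $x^5$ reduce to $\sum_{j\ \rm odd}\alpha_j^5e_j^5$. Thus $gh-x^5\in\bb_0$, and (\ref{eq:squares}) applies.

Ad (\ref{eq:four}): The step and end forms are homogeneous of positive degree, if $g$ is given degree $4$ and the other variables degree $1$. Modulo $\bb_1$, such a form of degree $m$ reduces to $\sum_{j\ \rm even}\lambda_je_j^m$. Here $\lambda_j$ is the value of the form at the coefficients with index $j$ of $y,g,h,u,u'$.

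For a step form, $\lambda_j=0$ when $0<j<N$. This follows from the choice of $h$, and from the fact that $c^l-c^{l-1}$ is a standard basis vector for $0<l<M$. For an end form, $\lambda_0=\lambda_N=0$, since $c^M=c^0=0$ and $c^{-1}=c^{M-1}$ is a zero of $P$. Hence $\Phi\Psi\in\bb_1$, and (\ref{eq:squares}) applies again. \done

\begin{Lemma}\label{lemma:complete}
If $P$ has a zero in $\N^r$, then $\Sigma_P$ has a uniform solution on $X_0$.
\end{Lemma}

\Proof Suppose $0\le a\le b$ and $0\le\sigma\le1$. Put
\[
\eta=\sqrt{\tfrac12\bigl(b+\sqrt{b^2-\sigma a^2}\,\bigr)},\qquad \xi=\frac a{2\eta},
\]
with $\xi=0$ when $\eta=0$. Then $2\xi\eta=a$ and $\eta^2+\sigma\xi^2=b$. Since $2\eta^2\ge b\ge a$, we have $0\le\xi\le\eta$. This inequality shows that $\xi$ is continuous. It also lets us repeat the operation.

Undoing the $n$ substitutions in this way, we get continuous semialgebraic functions $\xi,\eta$ on $X_0$ with $x_n(\xi,\eta)=x$ and $y_n(\xi,\eta)=y$. Their values are constructible from $s,x,y$. Substituting them into the solution of Lemma~\ref{lemma:chain} gives a solution on $X_0$. Its components are continuous, have constructible values, and are integral over $\Q[s,x,y]$ by Lemma~\ref{lemma:landen}. The set $X_0$ is the closure of its interior, so the components are uniform by Theorem~\ref{theorem:free}. \done

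For a domain $A$, write $A^+$ for its integral closure in an algebraic closure of its fraction field.

\begin{Corollary}\label{corollary:h10}
Let $D$ be any ring with $\Q[s,x,y]^\surd\subseteq D\subseteq\C[[s,x,y]]^+$, for instance $\Q[s,x,y]^+$ or $\C[s,x,y]^+$. No algorithm decides whether a system of polynomial equations with coefficients in $\Z[s,x,y]$ has a solution in $D$.
\end{Corollary}

\Proof The ring $T$ has transcendence degree three, so $s,x_n,y_n$ are algebraically independent. The elements $\xi,\eta$ are constructible from them. By Lemmas~\ref{lemma:landen} and~\ref{lemma:three}(i), $T\subseteq\Q[s,x_n,y_n]^\surd$. So by Lemmas~\ref{lemma:chain} and~\ref{lemma:sound}, $\Sigma_P$ is solvable in $D$ exactly when $P$ has a zero in $\N^r$. That is undecidable, by the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{matiyasevich}. \done

\subsection{A Kripke model with three nodes}

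\begin{Lemma}\label{lemma:model}
If $\EF^+$ proves that $\Sigma_P$ is solvable for all data in $X_0$, then $P$ has a zero in $\N^r$.
\end{Lemma}

\Proof Take a real closed field $R\supseteq\R$ containing positive infinitesimals $s,x,y$ that are algebraically independent over $\Q$ and satisfy $x\le y\le2x$. Let $I$ be the integral closure of $\Q[s,x,y]$ in $R$. Its elements are finite, and its infinitesimal elements form a prime $\mathfrak n$ lying over $(s,x,y)$. Let $D=I_{\mathfrak n}$. Then $D$ is integrally closed in $R$, and its elements that are not infinitesimal are units.

Embed $D$ in $R\times\R$ by $t\mapsto(t,{\rm st}\,t)$, where st is the standard part. Lemma~\ref{lemma:fan} gives a Kripke model of \EF\ with root $D$ and leaves $R$ and $\R$. At the root,
\begin{itemize}
\item $t>0$ holds when ${\rm st}\,t>0$;
\item $t\ne0$ holds when ${\rm st}\,t\ne0$;
\item $t\ge0$ holds when $t\ge0$ in $R$.
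\end{itemize}
So apartness, two-sides and dichotomy hold at the root. A monic polynomial of odd degree over $D$ has a root in $R$, which lies in $D$. All four principles also hold at the leaves. Thus we have a model of $\EF^+$.

The inequalities defining $X_0$ hold for $s,x,y$ at both leaves, hence at the root. So $\Sigma_P$ has a solution in $D$.

Finally, $D$ embeds in the local ring $\C[[s,x,y]]^+$ over $\Q[s,x,y]$. Indeed the primes of $\Q[s,x,y]^+$ over $(s,x,y)$ are all conjugate. So we can embed $\Q[s,x,y]^+$ in $\C[[s,x,y]]^+$ in such a way that the maximal ideal contracts to $\mathfrak n$ in $I$. The elements of $I\setminus\mathfrak n$ then become units. The image of our solution lies in a finite extension of $\C[[s,x,y]]$, and Lemma~\ref{lemma:sound} applies. \done

\subsection{Back to points}

\noindent{\em Proof of Theorem~\ref{theorem:main}}.
It remains to put our problem in Euclid's form. Among the given points we include $o_{-1},o_0,o_1,o_2$, with the hypotheses
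\[
\B(o_{-1},o_0,o_1),\qquad \B(o_0,o_1,o_2),\qquad o_{-1}o_0=o_0o_1,\qquad o_0o_1=o_1o_2.
\]
Use coordinates in which $o_j=(j,0)$. A point $a$ represents a positive number exactly when $\B(o_{-1},o_0,a)$. For positive numbers we have
\begin{align*}
a\le b&\ \leftrightarrow\ \neg\B(o_0,b,a),\\
a+b=c&\ \leftrightarrow\ \B(o_0,a,c)\land ac=o_0b.
\end{align*}
If also $b=a+a$, then
\[
a^2=c\ \leftrightarrow\ \exists m\,(mo_0=mo_2\ \land\ mo_1=o_0b\ \land\ mc=o_{-1}c).
\]
In coordinates, the three congruences say that $m_1=1$, that $m_2^2=4a^2$, and that $(c-1)^2+4a^2=(c+1)^2$. A witness is $m=(1,2a)$. Since the witness is explicit and the other formulas are negative, these equivalences are provable in \ECG.

Represent the data by the positive numbers $1+s$, $1+x$ and $1+y$. With further given points for the sums $(1+y)+1$ and $(1+x)+(1+x)$, the definition of $X_0$ becomes a conjunction of atomic and negated atomic formulas.

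Represent each unknown $w$ as a difference of two positive numbers. This is always possible, since $w=(1+w+w^2)-(1+w^2)$. Each equation of $\Sigma_P$ then becomes an equality between nonzero polynomials with natural coefficients in positive variables. Introduce a positive unknown for each intermediate value, and express products by the identity $2ab+a^2+b^2=(a+b)^2$. Only equalities, sums and squares remain. So the conclusion becomes an existentially quantified conjunction of atomic formulas.

Let $E_P$ be the resulting sentence. Its translation is equivalent in \EF\ to the solvability of $\Sigma_P$ on $X_0$, and the coordinates of the auxiliary points are polynomials in the data and unknowns. Part (i) now follows from Lemma~\ref{lemma:classical}. Part (ii) follows from Lemmas~\ref{lemma:complete} and~\ref{lemma:provable}. Part (iii) is Lemma~\ref{lemma:model}. The last assertion follows from the undecidability of Hilbert's tenth problem \cite{matiyasevich}. \done

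\section{Conclusion}

We can now say the following about propositions of the kind found in Euclid.

\begin{itemize}
\item A continuous classical construction need not yield a constructive proof. The missing condition is algebraic, and Theorem~\ref{theorem:criterion} states it exactly.

\item For determinate problems, the search for a uniform construction can be made mechanical. One can decide whether there is one, and if there is, find it by enumeration.

\item For general problems no such method exists. Allowing overlapping case distinctions about order, or roots of monic polynomials of odd degree, does not help. Tarski's decision procedure depends on the test for equality, even for sentences in Euclid's form.

\item The question of Avigad, Dean and Mumma for classical ruler-and-compass geometry remains open. A test for equality permits division by $s$, $x$ and $y$, and our encoding does not survive that.
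\end{itemize}

\end{document}
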